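\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Q{{\mathbb Q}}
\def\Der{\mathrm{Der}}
\def\B{B\mathrm{aut}_1}

\begin{document}

\title[Short proofs for rational Gottlieb elements]
{Short proofs of the structure theorems for rational Gottlieb elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Gottlieb elements, Sullivan minimal models, derivations, classifying space for fibrations}
\subjclass[2020]{Primary: 55P62; Secondary: 55R35}

\begin{abstract}
Lupton and Smith showed that an even-degree Gottlieb element of a Sullivan minimal model is terminal. We prove this in a few lines by integrating one generator at a time. We also shorten the proofs of their odd-degree structure theorem and of their applications. In particular, we give a one-page proof, for every $n$, that a space with $\B(X_\Q)\simeq S^{2n}_\Q$ has infinite-dimensional rational homotopy and no non-zero rational Gottlieb elements above degree $2n-1$. This statement is due to Lupton and Smith for $n\leq 3$ and to Bai, Liu and Zha in general.
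\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ denotes a simply connected CW complex of finite type. A class $\alpha\in\pi_n(X)$ is called a \emph{Gottlieb element} when some map $S^n\times X\to X$ restricts to $\alpha$ on the first factor and to the identity on the second \cite{Got}.

Rationally, this is a condition on derivations. Let $(A,d)=(\land V,d)$ be the Sullivan minimal model of $X$. Thus $V=V^{\geq 2}$ has finite type, and $d$ takes values in the ideal $A^+\cdot A^+$ of decomposables. Write $\Der_k(A)$ for the derivations of $A$ that lower degree by $k$. With the graded commutator and the differential $D=[d,-]$, these form a DG Lie algebra $\Der(A)$. The Gottlieb elements of $X_\Q$ in degree $n$ correspond to the linear forms $V^n\to\Q$ that extend to cycles in $\Der_n(A)$ \cite[Pro.29.8]{FHT}. Following \cite{LS}, we call $v\in V^n$ a \emph{Gottlieb element} of the model if $\theta(v)=1$ for some cycle $\theta\in\Der_n(A)$.

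When such a $v$ is itself a cycle, a lemma of Halperin splits off $(\land(v),0)$ as a tensor factor of the model \cite[Lem.1.1]{Hal}. The main theorem of Lupton and Smith describes what remains true in even degrees when $dv\neq0$: for a suitable choice of the other generators, $v$ is \emph{terminal}, that is, absent from the differential of every generator.

\begin{introtheorem}[{\cite[Th.1, Th.2.3]{LS}}]\label{terminal}
Let $y\in V^{2n}$, and let $\theta\in\Der_{2n}(A)$ be a cycle with $\theta(y)=1$. Then there is a graded subspace $W\subset A$ such that
$$A=\land(y)\otimes\land W,\qquad \theta(W)=0,\qquad dy\in\land W,\qquad dW\subset\land W.$$
In particular, an even-degree Gottlieb element is terminal.
\end{introtheorem}

Two proofs appear in \cite{LS}. One conjugates $d$ and $\theta$ by an exponential automorphism and cancels terms in the resulting series. The other passes through the universal fibration with fibre $X_\Q$. The proof below needs only the fact that a polynomial has an antiderivative. If the differential is ignored, the decomposition of $A$ is a graded form of the classical slice theorem for locally nilpotent derivations \cite[Pro.2.1]{Wr}, which we do not assume.

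Lupton and Smith give three applications of their structure theory. The first concerns a formal space, whose minimal model may be taken \emph{bigraded} \cite{HS}. This means that $V=\bigoplus_{k\geq0}V_k$, that $d$ lowers the resulting lower degree by exactly one, and that there is a quasi-isomorphism $(A,d)\to(H^*(X;\Q),0)$ carrying a basis of $V_0$ to a minimal set of algebra generators.

\begin{introtheorem}[{cf.\ \cite[Th.2]{LS}}]\label{formal}
Let $X$ be formal, with finitely generated rational cohomology algebra and bigraded model $(A,d)$. If $y\in V_k^{2n}$ is a Gottlieb element, then $k=0$. Hence $dy=0$ and $(A,d)\cong(\land(y),0)\otimes(\land W,d)$.
\end{introtheorem}

Remark \ref{homog} treats elements $y$ that are not homogeneous for the lower grading. The second application is a case of the $2N$-conjecture \cite[p.518]{FHT}.

\begin{introtheorem}[{\cite[Th.3]{LS}}]\label{2N}
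Suppose that $H^*(X;\Q)$ is finite-dimensional with top degree $N$. If $x\in V^{2n+1}$ is a Gottlieb element and $dx$ is a monomial in a basis of $V$, then $2n+1<2N$.
\end{introtheorem}

For these two results we keep the outline of \cite{LS}, which for Theorem \ref{formal} goes back to unpublished work of Dupont. We remove the preliminary changes of basis.

The third application has the longest proof. It bears on Schlessinger's question of which rational homotopy types occur as a classifying space $\B(X_\Q)$. The link with derivations is Sullivan's isomorphism of graded Lie algebras \cite[Sec.11]{Su}, \cite[Ch.7]{Tanre}:
\begin{equation}\label{sullivan}
\pi_*(\Omega\B(X_\Q))\cong H_{\geq1}(\Der(A),D).
\end{equation}

\begin{introtheorem}\label{sphere}
Suppose that $\B(X_\Q)\simeq S^{2n}_\Q$ for some $n\geq1$. Then $X$ has no non-zero rational Gottlieb elements above degree $2n-1$, and $\pi_*(X)\otimes\Q$ is infinite-dimensional.
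\end{introtheorem}

The cases $n\leq3$ are \cite[Th.4]{LS}, and the cases $n=4,5$ are due to Bai and Liu \cite{BL}. Bai, Liu and Zha recently proved the theorem for all $n$ \cite[Th.1.1]{BLZ}, and theirs is the argument closest to ours. The idea of extending a derivation cycle to a module map on an acyclic closure appears there \cite[Lem.3.2]{BLZ}. They work with the first two stages of the Sullivan filtration, prove an injectivity theorem for the extension, and apply it to two different cycles and to the powers of an auxiliary generator. This reduces the problem to the case in which $d$ vanishes on $V^{<2n-1}$, where a final evaluation gives a contradiction. We show that the reduction is unnecessary. On the full model of the path fibration, one extension and one evaluation suffice. No injectivity theorem, auxiliary generator or change of basis is needed.

Section \ref{sec2} contains the proof of Theorem \ref{terminal} and of its odd-degree counterpart. Theorems \ref{formal} and \ref{2N} are proved in Section \ref{sec3}. Section \ref{sec4}, which can be read independently, proves Theorem \ref{sphere}.

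\section{Gottlieb Elements and the Choice of Generators}\label{sec2}

The aim is to choose generators for which $\theta$ is as simple as possible. The relation $[d,\theta]=0$ then dictates the form of $d$.

\begin{proof}[Proof of Theorem \ref{terminal}]
We construct $W$ by induction on degree. For $k\leq2n$, put $W^k=V^k\cap\ker\theta$. This is all of $V^k$ when $k<2n$, and a complement to $\langle y\rangle$ when $k=2n$.

Let $k>2n$, and suppose that $\land V^{<k}=\land(y)\otimes\land W^{<k}$ with $\theta(W^{<k})=0$. On this subalgebra $\theta$ is $\partial/\partial y$, which is surjective. For $v$ in a basis of $V^k$, the element $\theta(v)$ has degree less than $k$. Hence $\theta(v)=\theta(a_v)$ for some $a_v\in\land V^{<k}$ of degree $k$. Let $W^k$ be spanned by the elements $v-a_v$. Then $\theta(W^k)=0$ and $\land V^{\leq k}=\land(y)\otimes\land W^{\leq k}$, which completes the induction.

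Now $\theta=\partial/\partial y$ on $A=\land(y)\otimes\land W$, so $\ker\theta=\land W$. If $v=y$ or $v\in W$, then $\theta(v)$ is a constant. Therefore $\theta(dv)=d\theta(v)=0$, and $dv\in\land W$.
\end{proof}

In \cite{LS} the result is phrased in terms of an automorphism $\phi$ of $A$ and the differential $\phi^{-1}d\phi$. To recover that form, let $\phi$ fix $y$ and $W^{\leq 2n}$, and send each basis element $v$ of higher degree to $v-a_v$.

In odd degrees we use the same generators as Lupton and Smith. Their calculation can be replaced by a reduction modulo $x$.

\begin{theorem}[{\cite[Th.2.1]{LS}}]\label{odd}
Let $x\in V^{2n+1}$, and let $\theta\in\Der_{2n+1}(A)$ be a cycle with $\theta(x)=1$. Then there are a decomposition $A=\land(x)\otimes\land W$ and derivations $\lambda$, $d_0$ of $\land W$ such that
$$\theta(\chi)=x\lambda(\chi)\quad\text{and}\quad d\chi=d_0\chi-x\,(dx)\,\lambda(\chi)\qquad\text{for }\chi\in\land W.$$
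\end{theorem}

\begin{proof}
Let $W$ consist of the elements $v-x\theta(v)$, with $v$ in a complement to $\langle x\rangle$ in $V$. Then $A=\land(x)\otimes\land W$, and $dx\in\land W$ for degree reasons. Since $\theta(v-x\theta(v))=x\theta^2(v)$, the derivation $\theta$ carries $\land W$ into the ideal $(x)$. For $\chi\in\land W$ we may therefore write
$$\theta(\chi)=x\lambda(\chi),\qquad d\chi=d_0\chi+x\,d_1\chi,$$
with $\lambda(\chi),d_0\chi,d_1\chi\in\land W$. The Leibniz rule for $\theta$ and $d$ shows that $\lambda$ and $d_0$ are derivations. Modulo $(x)$, the equation $\theta d\chi+d\theta\chi=0$ reads $d_1\chi+(dx)\lambda(\chi)=0$.
\end{proof}

\section{Where Rational Gottlieb Elements Can Occur}\label{sec3}

We use the following standard fact: a simply connected minimal model with finite-dimensional cohomology has finite category, and hence has no Gottlieb elements of even degree \cite[Pro.29.8]{FHT}. Dupont's argument, as reported in \cite[Sec.3]{LS}, reduces Theorem \ref{formal} to this fact, provided that the derivation vanishes on the even part of $V_0$. The lower grading supplies such a derivation directly.

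\begin{proof}[Proof of Theorem \ref{formal}]
Let $\theta$ be a cycle with $\theta(y)=1$, and suppose that $k\geq1$. Replace $\theta$ by its component that lowers the lower degree by exactly $k$. This is still a cycle, because $d$ is homogeneous. It still sends $y$ to $1$, and it vanishes on $V_0$.

The space $V_0$ is finite-dimensional. Let $z_1,\dots,z_r$ be a basis of its even part, and form the minimal model
$$E=A\otimes\land(a_1,\dots,a_r),\qquad da_i=z_i^2.$$
Setting $\theta(a_i)=0$ extends $\theta$ to a cycle in $\Der(E)$, so $y$ is a Gottlieb element of $E$.

Write $H=H^*(X;\Q)$. By formality, $E$ is quasi-isomorphic to the Koszul complex $H\otimes\land(a_1,\dots,a_r)$. Since $H$ is noetherian, the cohomology of this complex is a finitely generated $H$-module. It is annihilated by each $z_i^2$, and $H/(z_1^2,\dots,z_r^2)$ is finite-dimensional. Thus $H(E)$ is finite-dimensional, contrary to the fact recalled above. So $k=0$ and $dy=0$, and Theorem \ref{terminal} gives the splitting.
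\end{proof}

\begin{remark}\label{homog}
The theorem shows that every cycle $\theta$ of degree $2n$ vanishes on $V^{2n}_k$ for $k\geq1$. Hence any Gottlieb element $y\in V^{2n}$ may be replaced by its $V_0$-component, which is a cycle, has the same image under $\theta$, and splits off. The conclusion $dy=0$ in \cite[Th.2]{LS} must be read in this way. For example, in the model of $K(\mathbb Z,4)\times(S^2\vee S^2)$, add a degree $4$ generator of the second factor to the generator of the first. The sum is a Gottlieb element but is not a cycle.
\end{remark}

\begin{proof}[Proof of Theorem \ref{2N}]
Write $dx=u^km$, where $u$ is a generator of least degree in the monomial and $m$ does not involve $u$. Then
$$0=d^2x=k\,u^{k-1}(du)\,m\pm u^k\,dm.$$
Only generators of degree less than $|u|$ occur in $du$, so $du$ involves neither $u$ nor any factor of $m$. The coefficient of $u^{k-1}$ therefore gives $du=0$. Boundaries are decomposable, so $u$ is a non-bounding cycle and $|u|\leq N$. Now suppose that $|x|>2N$.

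If $|u|$ is odd, then $ux$ is a cycle of degree greater than $N$, and hence a boundary. Let $\theta$ be a cycle with $\theta(x)=1$. It preserves boundaries, and $\theta(u)=0$ because $|u|<|x|$. Thus $u=-\theta(ux)$ is a boundary, which is false.

If $|u|$ is even, then $u$ is not a zero divisor, so $u^{k-1}m$ is a cycle. Its degree exceeds $N$, so it equals $d\zeta$ for some $\zeta\in A^+$. Then $x-u\zeta$ is an indecomposable cycle, hence non-bounding, of degree greater than $N$. This is again a contradiction.
\end{proof}

\section{Even Spheres as Classifying Spaces}\label{sec4}

We begin with a consequence of minimality.

\begin{lemma}\label{vanish}
Let $k\geq1$. A derivation of degree $k$ vanishes on the decomposables in $A^k$. A $D$-boundary of degree $k$ vanishes on all of $A^k$.
\end{lemma}

\begin{proof}
Both factors of a product in $(A^+\cdot A^+)^k$ have degree less than $k$, which gives the first claim. If $\eta\in\Der_{k+1}(A)$ and $a\in A^k$, then $\eta(a)=0$ for degree reasons, and $\eta(da)=0$ by the first claim. Hence $(D\eta)(a)=0$.
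\end{proof}

The complex $\Der(A)$ is a DG $A$-module under $(a\eta)(b)=a\,\eta(b)$, with
$$D(a\eta)=(da)\eta+(-1)^{|a|}a\,D\eta.$$
We also need the minimal model of the path fibration on $X$ \cite[Sec.16(b)]{FHT}. This is a DG algebra $P=A\otimes\land\overline V$ extending $A$, with $\overline V^{\,k}=V^{k+1}$. The differential induced on the fibre $\land\overline V$ is zero, and the linear part of $d$ is the isomorphism $\bar v\mapsto v$. In other words,
\begin{equation}\label{path}
d\bar v\in v+A^+\cdot P^+\qquad\text{for }v\in V.
\end{equation}

The next result is the degree assertion of \cite[Lem.3.3]{BLZ}, in contrapositive form and with a smaller range of degrees.

\begin{proposition}\label{two}
Suppose that $(A,d)$ has Gottlieb elements $x\in V^p$ and $y\in V^q$ with $p<q$. Then $\Der(A)$ contains a non-bounding cycle $\gamma$ with
$$\gamma(A)\subset A^+\qquad\text{and}\qquad q-p\leq|\gamma|\leq q-2.$$
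\end{proposition}

\begin{proof}
Choose cycles $\theta$ and $\lambda$ with $\theta(x)=1=\lambda(y)$. Suppose that every cycle with values in $A^+$ and degree in $[q-p,\,q-2]$ is a boundary.

Put $P_j=A\otimes(\land\overline V)^{\leq j}$. We construct an $A$-linear map $f\colon P_{p-1}\to\Der(A)$, taking elements of degree $i$ to derivations of degree $q-i$, such that
$$f(1)=\lambda\qquad\text{and}\qquad Df=fd.$$
On $P_0=A$, set $f(a)=a\lambda$. Suppose that $f$ is defined on $P_{j-1}$, where $1\leq j\leq p-1$, and let $u$ run through a basis of $(\land\overline V)^j$. By \eqref{path}, and since $A^1=0$, we have $du\in A^+\cdot P_{j-1}$. Thus $f(du)$ is a cycle of degree $q-j-1$ with values in $A^+$. By assumption it is a boundary, so we may choose $f(u)$ with $Df(u)=f(du)$. Extending $A$-linearly defines $f$ on $P_j$.

Now consider the boundary $\beta=Df(\bar x)=f(d\bar x)$, of degree $q-p$. By \eqref{path}, we can write $d\bar x=x+\sum a_i\xi_i$ with $a_i\in A^+$ and $\xi_i\in P^+$. Therefore
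$$\beta(y)=x+\sum a_i\,f(\xi_i)(y).$$
Each $f(\xi_i)(y)$ has degree $|\xi_i|>0$, so the sum is decomposable. Lemma \ref{vanish} gives $\theta(\beta(y))=1$ and $\beta(\theta(y))=0$, whence
$$[\theta,\beta](y)=1.$$
But $[\theta,\beta]$ is the bracket of a cycle with a boundary, so it is a boundary of degree $q$. This contradicts Lemma \ref{vanish}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sphere}]
Put $p=2n-1$. The Lie algebra $\pi_*(\Omega S^{2n}_\Q)$ is free on one generator of degree $p$. By \eqref{sullivan}, the space $H_{\geq1}(\Der(A),D)$ therefore has a basis represented by a cycle $\theta$ of degree $p$ and by $\theta^2=\frac12[\theta,\theta]$.

Suppose that $y\in V^q$ is a Gottlieb element with $q>p$, and let $\lambda$ be a cycle with $\lambda(y)=1$. By Lemma \ref{vanish}, $\lambda$ does not bound. So $q=2p$, and $\lambda$ is homologous to a multiple of $\theta^2$. The same lemma then gives $\theta(\theta(y))\neq0$. Thus $\theta$ is non-zero on $A^p$, and hence on $V^p$. Choose $x\in V^p$ with $\theta(x)=1$.

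Proposition \ref{two} provides a non-bounding cycle $\gamma$ with values in $A^+$ and $p\leq|\gamma|\leq2p-2$. Necessarily $|\gamma|=p$, and $\gamma$ is homologous to $c\,\theta$ for some $c\neq0$. Evaluating on $x$ gives $c=\gamma(x)\in A^+\cap A^0=0$. This contradiction proves the first assertion.

Finally, $\theta^2\neq0$ forces $V^{\geq2p}\neq0$. If $V$ were finite-dimensional, a basis element $v$ of top degree would occur in no differential. Then $\partial/\partial v$ would be a cycle, and $v$ would be a Gottlieb element of degree at least $2p$, which we have just excluded.
\end{proof}

\begin{thebibliography}{10}

\bibitem{BL}
Y.~Bai and X.~Liu, \emph{Gottlieb elements and rational homotopy types realized as classifying spaces}, Topology Appl. \textbf{373} (2025), Paper No.~109525.

\bibitem{BLZ}
Y.~Bai, X.~Liu and J.~Zha, \emph{On the rational realization of even-dimensional spheres and products of Eilenberg--MacLane spaces as classifying spaces}, arXiv:2609.04285 (2026).

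\bibitem{FHT}
Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics, vol.~205, Springer, New York, 2001.

\bibitem{Got}
D.~H.~Gottlieb, \emph{Evaluation subgroups of homotopy groups}, Amer. J. Math. \textbf{91} (1969), 729--756.

\bibitem{Hal}
S.~Halperin, \emph{Torsion gaps in the homotopy of finite complexes}, Topology \textbf{27} (1988), 367--375.

\bibitem{HS}
S.~Halperin and J.~Stasheff, \emph{Obstructions to homotopy equivalences}, Adv. in Math. \textbf{32} (1979), 233--279.

\bibitem{LS}
G.~Lupton and S.~B.~Smith, \emph{The structuring effect of a Gottlieb element on the Sullivan model of a space}, Homology Homotopy Appl. \textbf{25} (2023), no.~2, 275--296. Numbering follows arXiv:2206.14622.

\bibitem{Su}
D.~Sullivan, \emph{Infinitesimal computations in topology}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{47} (1977), 269--331.

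\bibitem{Tanre}
D.~Tanr\'e, \emph{Homotopie rationnelle: mod\`eles de Chen, Quillen, Sullivan}, Lecture Notes in Mathematics, vol.~1025, Springer, Berlin, 1983.

\bibitem{Wr}
D.~Wright, \emph{On the Jacobian conjecture}, Illinois J. Math. \textbf{25} (1981), 423--440.

\end{thebibliography}

\end{document}
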